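\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\hJ}{\hat{J}}
\newcommand{\Cou}{\mathcal{C}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On the Schr\"odinger-Poisson system with arbitrary coercive potential and $3$-sublinear nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary Schr\"odinger-Poisson system with nonlinearity $|u|^{p-1}u$, $2<p<5$, has infinitely many solutions for every continuous coercive potential $V$, whether or not $-\Delta+V$ is definite or invertible. For $p<3$ earlier results, including the existence theorem of Liu and Mosconi, relied on the Pohozaev identity and thus on assumptions on $\nabla V(x)\cdot x$. We replace that identity by an estimate for solutions of bounded Morse index. General nonlinearities, not necessarily odd, are also treated, and we show that in this generality the Palais-Smale condition can fail at every level.
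\end{abstract}

\begin{keyword}
\MSC 35J60 \sep 58E05
\end{keyword}

\end{frontmatter}

\section{Introduction}

A condensate of charged bosons, held in a trap $V_{\rm ext}$ and subject to an attractive short-range force, is modelled by
\[
i\,\partial_t\psi=-\Delta\psi+(V_{\rm ext}+\phi)\,\psi-|\psi|^{p-1}\psi,\qquad -\Delta\phi=|\psi|^2\qquad\text{in }\R^3,
\]
where $\phi$ accounts for the electrostatic repulsion and $p=3$ gives the Gross-Pitaevskii-Poisson system. The real profile $u$ of a standing wave $\psi=e^{-i\omega t}u(x)$ solves
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V\,u+\phi\,u=f(u),\\
-\Delta\phi=u^2,
\end{cases}
\end{equation}
with $V=V_{\rm ext}-\omega$ and $f(t)=|t|^{p-1}t$. We ask whether every trap carries standing waves of every frequency. Thus we wish to assume nothing on the shape of $V$, nor on the position of $0$ with respect to the spectrum $\sigma(-\Delta+V)$.

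Following Benci and Fortunato \cite{BF}, one solves the second equation by $\phi_u=(4\pi|x|)^{-1}*u^2$ and looks for critical points of
\[
J(u)=\frac12\int\left[|\nabla u|^2+V\,u^2\right]\dx+\frac14\int\phi_u\,u^2\dx-\int F(u)\dx,\qquad F(t)=\int_0^tf(s)\,\mathrm{d}s.
\]
These are what we call solutions of \eqref{SP}. The potential will always be coercive in the weak sense of \cite{BW}:
\begin{itemize}
\item[$(V_0)$] $V$ is continuous, $\inf V>-\infty$, and every sublevel set of $V$ has finite measure.
\end{itemize}

We recall what is known, beginning with positive potentials. For constant $V$ and $p\in\left]2,5\right[$, Ruiz \cite{Ruiz} found a positive solution, Azzollini and Pomponio \cite{AP} a ground state, and Ambrosetti and Ruiz \cite{AmR} infinitely many radial solutions. For coercive $V$, Chen and Tang \cite{CT} obtained infinitely many solutions when $f$ is odd and $3$-superlinear, that is, $f(t)/t^3\to+\infty$ as $|t|\to\infty$. When $2<p<3$ the usual argument for bounding Palais-Smale sequences breaks down. Zhao and Zhao \cite{ZZ} reached this range for non-constant potentials by means of the Pohozaev identity, at the price of the condition
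\begin{equation}\label{ZZ}
2V(x)+\nabla V(x)\cdot x\ge0.
\end{equation}
A condition of this type is also used by Liu, Wang and Zhang \cite{LWZ} to obtain infinitely many sign-changing solutions for positive coercive potentials. Sun, Wu and Wu \cite{SWW} asked whether such conditions are necessary. They avoided them for a steep potential well, when the coupling in \eqref{SP} is multiplied by a weight in $L^2$ which vanishes near the bottom of the well.

If $-\Delta+V$ is indefinite, the origin is no longer a local minimum of $J$. The $3$-superlinear case was treated through local linking by Chen and Liu \cite{CL} under $(V_0)$, and by Liu and Wu \cite{LW} for bounded potentials; see \cite{HLMP} for a recent result with the opposite sign of the coupling. The work closest to ours is that of Liu and Mosconi \cite{LM}, which allows $2<p\le3$. Besides $(V_0)$, their assumptions are:
\begin{itemize}
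\item[$(V_1)$] $V\in C^1(\R^3)$ and \eqref{ZZ} holds for large $|x|$;
\item[$(V_2)$] $|\nabla V(x)\cdot x|\le C\,(1+|V(x)|)$ on $\R^3$;
\item[$(f_1)$] $f\in C(\R)$ and $|f(t)|\le C\,(|t|+|t|^p)$ for some $p\in\left]1,5\right[$;
\item[$(f_2)$] $f(t)t\ge\mu F(t)>0$ for some $\mu>3$ and all $t\ne0$.
\end{itemize}
They obtain one nontrivial solution \cite[Theorem 1.2]{LM} if $-\Delta+V$ is indefinite and invertible, or if it has a kernel and $F(t)\ge c|t|^\nu$ with $\nu<4$.

Our first result contains theirs. It drops $(V_2)$, provides multiplicity, and relaxes $(f_2)$, $(V_1)$ and the condition at resonance to the following ones.
\begin{itemize}
\item[$(f_2')$] $f(t)t\ge\mu F(t)>0$ for some $\mu>3$ and all large $|t|$.
\item[$(V_1')$] $V\in C^1(\R^3)$, and $\gamma\,V+\nabla V\cdot x$ is bounded from below for some $\gamma\ge2$ such that $\gamma\,(4-\mu)<2(\mu-2)$.
\item[$(f_0)$] $F(t)=o(t^2)$ as $t\to0$, and at least one of the following holds:
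\[
\text{(a) }\ 0\notin\sigma(-\Delta+V),\qquad
\text{(b) }\ \lim_{t\to0}\frac{F(t)}{t^4}=+\infty,\qquad
\text{(c) }\ \limsup_{t\to0}\frac{F(t)}{t^4}\le0.
\]
\end{itemize}
Since $\mu>3$, the value $\gamma=2$ is always allowed, so that $(V_1)$ implies $(V_1')$.

\begin{theorem}\label{th1}
Assume $(V_0)$, $(V_1')$, $(f_1)$ and $(f_2')$.
\begin{enumerate}
\item If $(f_0)$ holds, then \eqref{SP} has a nontrivial solution.
\item If $f$ is odd, then \eqref{SP} has a sequence of solutions $u_n$ with $J(u_n)\to+\infty$.
\end{enumerate}
\end{theorem}

In our main result $(V_0)$ is the only hypothesis on the potential. The nonlinearity is required to satisfy
\begin{itemize}
\item[$(f_3)$] $f\in C^1(\R)$, $f(0)=0$, $|f'(t)|\le C\,(1+|t|^{p-1})$ for some $p\in\left]1,5\right[$, and
\[
\lim_{|t|\to\infty}\frac{f(t)t}{|t|^3}=+\infty,\qquad\liminf_{|t|\to\infty}\frac{f'(t)t}{f(t)}>1.
\]
\end{itemize}

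\begin{theorem}\label{th2}
Assume $(V_0)$ and $(f_3)$.
\begin{enumerate}
\item If $(f_0)$ holds, then \eqref{SP} has a nontrivial solution.
\item If $f$ is odd, then \eqref{SP} has a sequence of solutions $u_n$ with $J(u_n)\to+\infty$.
\end{enumerate}
In particular, if $f(t)=|t|^{p-1}t$ with $2<p<5$, then \eqref{SP} has infinitely many solutions for every $V$ satisfying $(V_0)$.
\end{theorem}

This answers the question above. As far as we know, for $2<p<3$ even the existence of one nontrivial solution under $(V_0)$ alone is new, also for positive $V$. The bound $p>2$ is optimal; see the beginning of Section \ref{sec3}. We do not know whether $(f_3)$ can be replaced by $(f_1)$ and $(f_2')$ in Theorem \ref{th2}, nor whether (a)--(c) can be dropped when $f$ is not odd.

It is pointed out in \cite{LM} that the boundedness of Palais-Smale sequences is unknown for $2<p\le 3$. Within the class $(V_0)$ it is false for $p<3$.

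\begin{theorem}\label{th3}
Let $f(t)=|t|^{p-1}t$ with $2<p<3$. There is $V\in C^\infty(\R^3)$, with $V(x)\to+\infty$ as $|x|\to\infty$, such that $J$ has an unbounded Palais-Smale sequence at every level $c\in\R$.
\end{theorem}

Hence neither the Palais-Smale condition $(PS)$ nor the Pohozaev identity is at our disposal in Theorem \ref{th2}. The proof has two ingredients, both concerning the Coulomb energy $D(u)=\int\phi_u u^2\dx$.
\begin{itemize}
\item We modify $J$ where the {\em ratio} between $D(u)$ and the squared norm $\|u\|^2$ is large, so that the new functional satisfies $(PS)$. Cut-offs of the nonlocal term were used by Jeanjean and Le Coz \cite{JL} and Kikuchi \cite{Ki} for a small coupling constant; here there is no small parameter. Under $(V_1')$ the Pohozaev identity excludes critical points in the modified region, and Theorem \ref{th1} follows.
\item For general $V$ we prove that solutions of Morse index at most $k$ satisfy
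\[
D(u)\le\delta\|u\|^2+C_{k,\delta}\qquad\text{for every }\delta>0.
\]
The critical points in the modified region then have large index, and do not affect the homology of the sublevel sets in low degrees.
\end{itemize}
The idea of obtaining a priori bounds from the Morse index is due to Bahri and Lions \cite{BL}, and it was combined with truncation for local problems in \cite{RTT}. Our estimate comes from counting dyadic cubes, in the spirit of the Fefferman-Phong eigenvalue bounds \cite{Fe}. It involves no blow-up limit, which is why $V$ may oscillate arbitrarily.

Section \ref{sec2} introduces the truncated functional, develops its critical point theory and ends with the proof of Theorem \ref{th1}. The Morse index estimate and Theorem \ref{th2} are proved in Section \ref{sec3}, and Theorem \ref{th3} in Section \ref{sec4}.

\section{The Pohozaev case}\label{sec2}

The tools of this section serve both existence theorems. Until the end of the proof of Proposition \ref{crit} we therefore assume only $(V_0)$, $(f_1)$ and
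\begin{equation}\label{AR}
f(t)t\ge\mu F(t)>0\qquad\text{for some $\mu>2$ and all large $|t|$.}
\end{equation}
We write $|\cdot|_r$ for the norm of $L^r(\R^3)$. Fix $m>0$ with $\tilde V:=V+m\ge1$ and let
\[
X=\Big\{u\in H^1(\R^3):\int\tilde V u^2\dx<\infty\Big\},\qquad (u,v)=\int\left[\nabla u\cdot\nabla v+\tilde V\,u\,v\right]\dx,
\]
with norm $\|\cdot\|$. This separable Hilbert space embeds compactly in $L^r(\R^3)$ for $2\le r<6$, see \cite{BW}. Hence $X=X_-\oplus X_0\oplus X_+$ orthogonally, where $X_0$ is the kernel of $-\Delta+V$, $\dim(X_-\oplus X_0)<\infty$, and the form $\mathcal{Q}(u)=\|u\|^2-m|u|_2^2$ satisfies $\pm\mathcal{Q}(u)\ge c\|u\|^2$ on $X_\pm$ for some $c>0$.

The Coulomb quadratic form satisfies
\begin{equation}\label{HLS}
0\le\Cou(\rho):=\iint\frac{\rho(x)\rho(y)}{4\pi|x-y|}\dx\,\mathrm{d}y\le C\,|\rho|_{6/5}^2,\qquad\rho\in L^{6/5}(\R^3),
\end{equation}
and $D(u)=\Cou(u^2)=|\nabla\phi_u|_2^2$. Set $g(t)=f(t)+mt$, $G(t)=F(t)+mt^2/2$ and
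\[
J_{\kappa,\theta}(u)=\frac\kappa2\|u\|^2+\frac\theta4D(u)-\int G(u)\dx,
\]
so that $J=J_{1,1}$. By the compact embeddings, the gradients of $D$ and of $u\mapsto\int G(u)\dx$ are compact maps.

\begin{lemma}\label{absorb}
For any $\lambda\in\left]2,\mu\right[$ and $\eps>0$ there is $M>0$ such that
\[
\int\left[g(u)u-\lambda G(u)\right]\dx\ge-\eps\|u\|^2-M\qquad\text{for all }u\in X.
\]
\end{lemma}

\begin{proof}
By \eqref{AR}, $F(t)\ge c|t|^\mu$ for large $|t|$. Together with $(f_1)$ this gives, for all $t$,
\begin{equation}\label{Glow}
G(t)\ge c|t|^\mu-Ct^2,\qquad g(t)t-\lambda G(t)\ge c(\mu-\lambda)|t|^\mu-Ct^2.
\end{equation}
So $g(t)t-\lambda G(t)$ is bounded from below both by $-Ct^2$ and by a constant. Use the first bound on $\{\tilde V>C/\eps\}$ and the second on its complement, which has finite measure.
\end{proof}

We call a pair $(h,T)$ {\em admissible} if $T\ge1$, the function $h\in C^1([0,+\infty[)$ is concave and non-decreasing, $h(s)=s$ on some interval $[0,s_0]$ with $s_0>0$, and
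\begin{equation}\label{adm}
s\,h'(s)\le\alpha\,(2+h(s))\quad\text{for all $s\ge0$, for some $\alpha>0$ with }\ \nu:=2+2\alpha<\mu.
\end{equation}
To such a pair we associate the truncated functional $\hJ\in C^1(X)$ defined by
\[
s(u)=\frac{D(u)}{T+\|u\|^2},\qquad N(u)=\frac{T+\|u\|^2}{4}\,\big(2+h(s(u))\big),\qquad
\hJ(u)=N(u)-\frac T2-\int G(u)\dx.
\]
By the chain rule,
\begin{equation}\label{kt}
\hJ'(u)=J_{\kappa,\theta}'(u),\qquad\text{where}\quad\kappa=1+\frac{h(s)-s\,h'(s)}2,\quad\theta=h'(s),\quad s=s(u),
\end{equation}
and concavity gives $\kappa\ge1$, $0\le\theta\le1$. If $s(u)\le s_0$, and in particular near $u=0$, then $\hJ(u)=J(u)$ and $\hJ'(u)=J'(u)$.

We put $\hJ^c=\{\hJ<c\}$, so that $\hJ^{+\infty}=X$, and use singular homology with coefficients in $\mathbb{Z}_2$.

\begin{lemma}\label{basic}
Let $(h,T)$ be admissible.
\begin{enumerate}
\item Any bounded sequence along which $\nabla\hJ$ converges has a convergent subsequence, and $\hJ$ satisfies $(PS)$.
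\item $\hJ(u)\to-\infty$ as $\|u\|\to\infty$ in any finite dimensional subspace.
\item $H_*(X,\hJ^a)=0$ for all sufficiently negative $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kt} and \eqref{adm},
\begin{equation}\label{Nhom}
\langle N'(u),u\rangle=\kappa\|u\|^2+\theta D(u)\le(T+\|u\|^2)\,\frac{2+h(s)+s\,h'(s)}2\le\nu N(u).
\end{equation}
Fix $\lambda\in\left]\nu,\mu\right[$. Since $N(u)\ge\|u\|^2/2$, Lemma \ref{absorb} yields $M>0$ such that
\begin{equation}\label{ARJ}
\lambda\hJ(u)-\langle\hJ'(u),u\rangle\ge\frac{\lambda-\nu}4\|u\|^2-M.
\end{equation}
Thus Palais-Smale sequences are bounded. If $\{u_n\}$ is bounded, then along a subsequence $\nabla\hJ(u_n)=\kappa_nu_n+w_n$, where $\kappa_n\ge1$ and $w_n$ both converge. This proves the first statement.

By \eqref{Nhom}, $N(tu)\le t^\nu N(u)$ for $t\ge1$, so the second statement follows from \eqref{Glow} and $\nu<\mu$.

If $a<-M/\lambda$, then $\langle\hJ'(u),u\rangle<0$ on $\{\hJ\le a\}$ by \eqref{ARJ}. Hence for each unit vector $v$ the set $\{t>0:\hJ(tv)<a\}$ is a half-line $\left]\tau(v),+\infty\right[$, and $\tau$ is continuous by the implicit function theorem. So $\hJ^a$ is homotopy equivalent to the unit sphere of $X$, which is contractible.
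\end{proof}

We say that an admissible pair has property $(P_k)$ if one of the following holds.
\begin{itemize}
\item[(i)] Every critical point $u$ of $\hJ$ satisfies $s(u)\le s_0$.
\item[(ii)] $\hJ$ is of class $C^2$, its Hessian is everywhere a Fredholm operator, and every critical point $u$ of $\hJ$ with Morse index at most $k$ satisfies $s(u)\le s_0$.
\end{itemize}
In case (ii) we will use the perturbation method of Marino and Prodi \cite{MP} (see also \cite{LS}), which rests on two classical facts. The first is the Sard-Smale theorem \cite{Sm}: a $C^1$ Fredholm map $X\to X$ of index zero has a dense set of regular values. The second is part of the Morse inequalities \cite[Chapter I]{Ch}: if $I\in C^2(X)$ satisfies $(PS)$ at the levels in $[a,b]$, if $a$ and $b$ are regular values, and if all critical points in $I^{-1}([a,b])$ are non-degenerate with index larger than $k$, then $H_j(\{I\le b\},\{I\le a\})=0$ for $j\le k$.

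\begin{lemma}\label{vanish}
Let $(h,T)$ have property $(P_k)$ and let $-\infty<a<b\le+\infty$. If $J$ has no critical value in $[a,b]$, then $H_j(\hJ^b,\hJ^a)=0$ for all $j\le k$.
\end{lemma}

\begin{proof}
Singular chains have compact support, so we may assume $b<+\infty$. In case (i), $\hJ$ has no critical value in $[a,b]$, and by $(PS)$ none in $[a-\eps,b]$ for small $\eps>0$. The deformation lemma gives the claim.

In case (ii), all critical points of $\hJ$ in $\hJ^{-1}([a,b])$ have index larger than $k$. Let $z$ be a relative $j$-cycle of $(\hJ^b,\hJ^a)$ with $j\le k$. For small $\eps\in\left]0,b-a\right[$ we have $\hJ<b-3\eps$ on the support of $z$ and $\hJ<a-3\eps$ on that of $\partial z$. Having index larger than $k$ is an open condition on the Hessian. Hence by $(PS)$, after decreasing $\eps$, there is $R$ such that
\begin{equation}\label{near}
a-3\eps\le\hJ(u)\le b,\quad\|\nabla\hJ(u)\|\le2\eps\quad\Longrightarrow\quad\|u\|<R\ \text{ and $\hJ''(u)$ has index $>k$.}
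\end{equation}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,R^2]$ and set $I(u)=\hJ(u)-\chi(\|u\|^2)\,(y,u)$. Here $y$ is a regular value of $\nabla\hJ$, so small that $|I-\hJ|<\eps$ and $\|\nabla I-\nabla\hJ\|<\eps$ on $X$.

If $a-2\eps\le I(u)\le b-\eps$ and $\|\nabla I(u)\|\le\eps$, then \eqref{near} applies, so that $\nabla I(u)=\nabla\hJ(u)-y$ and $I''(u)=\hJ''(u)$. By Lemma \ref{basic}, $I$ satisfies $(PS)$ at the levels in $[a-2\eps,b-\eps]$. Its critical points at these levels are non-degenerate, hence finitely many, and have index larger than $k$. Choose regular values $a'\in\left]a-2\eps,a-\eps\right[$ and $b'\in\left]b-2\eps,b-\eps\right[$ of $I$. Then $z$ is a relative cycle of the pair $(\{I\le b'\},\{I\le a'\})$, whose $j$-th homology vanishes. This pair is contained in $(\hJ^b,\hJ^a)$, so $z$ is trivial in $H_j(\hJ^b,\hJ^a)$.
\end{proof}

Next we check that $J$ has a local linking at the origin, in the sense of \cite{Liu,LiW}. Cases (a) and (b) follow \cite{CL,LM}. For a subspace $E$, let $B_E$ and $S_E$ be its closed ball and sphere of radius $r$ centred at $0$.

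\begin{lemma}\label{link}
If $(f_0)$ holds, there is an orthogonal splitting $X=Y\oplus Z$ with $\dim Y<\infty$ such that, for every small $r>0$ and some $\beta=\beta(r)>0$,
\[
J\le0\ \text{ on }B_Y,\qquad J<-\beta\ \text{ on }S_Y,\qquad J\ge0\ \text{ on }B_Z,\qquad J\ge\beta\ \text{ on }S_Z.
\]
\end{lemma}

\begin{proof}
From $F(t)=o(t^2)$, $(f_1)$ and \eqref{HLS} we get $J(u)=\mathcal{Q}(u)/2+o(\|u\|^2)$ as $u\to0$. This proves the inequalities on $Y$ when $Y=X_-$ and those on $Z$ when $Z=X_+$, and so settles case (a).

In case (b) take $Y=X_-\oplus X_0$ and $Z=X_+$. As $F\ge0$ near $0$ and near infinity, $F(t)\ge-Ct^4$ on $\R$. Let $t_n\to0^+$ and let $v_n\in Y$ be unit vectors. Along a subsequence $v_n\to v\ne0$ in $Y$ and almost everywhere, and Fatou's lemma gives $t_n^{-4}\int F(t_nv_n)\dx\to+\infty$. Since $\mathcal{Q}\le0$ on $Y$ and $D(u)\le C\|u\|^4$, it follows that $J(u)\le-\|u\|^4$ for small $u\in Y$.

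In case (c) take $Y=X_-$ and $Z=X_0\oplus X_+$. The infimum $c_1$ of $\mathcal{Q}/2+D/4$ on the unit sphere of $Z$ is positive. Indeed, unit vectors $v_n\in Z$ with $\mathcal{Q}(v_n)\to0$ subconverge to a unit vector of $X_0$, at which $D>0$. For every $\eps>0$ we have $F(t)\le\eps t^4+C_\eps t^6$. As $\mathcal{Q}\ge0$ on $Z$,
\[
J(u)\ge(c_1-C\eps)\|u\|^4-C'_\eps\|u\|^6\qquad\text{for }u\in Z,\ \|u\|\le1,
\]
and it suffices to take $\eps$ small.
\end{proof}

The two parts of the next proof are homological forms of the local linking theorem (compare \cite{Liu,Pe,Fr}) and of the symmetric mountain pass theorem \cite{AR}.

\begin{proposition}\label{crit}
Suppose that for every $k\ge1$ there is an admissible pair with property $(P_k)$.
\begin{enumerate}
\item If $(f_0)$ holds, then $J$ has a nontrivial critical point.
\item If $f$ is odd, then the critical values of $J$ are unbounded from above.
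\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $Y,Z$ be as in Lemma \ref{link} and $d=\dim Y$. Choose a pair with property $(P_{d+1})$, and then $r$ so small that the lemma applies and $\hJ=J$ on $B_X$. We have inclusions
\[
(B_Y,S_Y)\subset(\hJ^{\beta},\hJ^{-\beta})\subset(X\setminus S_Z,\,X\setminus B_Z).
\]
The open sets $Y+(B_Z\setminus S_Z)$ and $X\setminus B_Z$ have union $X\setminus S_Z$ and intersection $(Y\setminus\{0\})+(B_Z\setminus S_Z)$. By excision the last pair has the homology of $(Y,Y\setminus\{0\})$, and the composite inclusion is an isomorphism in homology. Therefore
\begin{equation}\label{nonzero}
H_d(\hJ^\beta,\hJ^{-\beta})\ne0.
\end{equation}

Suppose that $0$ is the only critical point of $J$, and take $a<-\beta$ with $H_*(X,\hJ^a)=0$. By Lemma \ref{vanish}, $H_{d-1}(\hJ^{-\beta},\hJ^a)=0$ and $H_{d+1}(X,\hJ^\beta)=0$. The exact sequences
\begin{gather*}
H_d(X,\hJ^a)\to H_d(X,\hJ^{-\beta})\to H_{d-1}(\hJ^{-\beta},\hJ^a),\\
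H_{d+1}(X,\hJ^\beta)\to H_d(\hJ^\beta,\hJ^{-\beta})\to H_d(X,\hJ^{-\beta})
\end{gather*}
then contradict \eqref{nonzero}.

2. Suppose that $J$ has no critical value in $[b,+\infty[$ for some $b>0$, and let $\rho=\sqrt{2b+2}$. Let $E_k$ be the span of the first $k$ vectors of an orthonormal basis of $X$, and put $Z_k=E_{k-1}^\perp$. By the compact embeddings we can fix $k\ge2$ such that $\int G(u)\dx\le1$ on $\Sigma=\{u\in Z_k:\|u\|=\rho\}$. Now choose a pair with property $(P_k)$. Since $h\ge0$, we have $\hJ\ge\rho^2/2-1=b$ on $\Sigma$. Thus $A=\hJ^b$ is an open symmetric neighbourhood of $0$ disjoint from $\Sigma$. By Lemma \ref{vanish} and excision,
\[
H_j(X\setminus\{0\},A\setminus\{0\})=0\qquad\text{for }j\le k.
\]
Let $\bar X$ and $\bar A$ be the quotients of $X\setminus\{0\}$ and $A\setminus\{0\}$ by $u\sim-u$. The transfer sequence of a double cover \cite[Section 2.B]{Ha} contains the exact segment
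\[
H_j(X\setminus\{0\},A\setminus\{0\})\to H_j(\bar X,\bar A)\to H_{j-1}(\bar X,\bar A),
\]
so by induction on $j$ we get $H_k(\bar X,\bar A)=0$.

Write $\PP(E)$ for the projective space of a subspace $E$ and $\R_+=\left]0,+\infty\right[$, so that $\bar X=\PP(X)\times\R_+$. By Lemma \ref{basic} there are $0<r_1<\rho<r_2$ such that the spheres of $E_k$ of radii $r_1$ and $r_2$ lie in $A$. Hence
\[
\PP(E_k)\times\big([r_1,r_2],\{r_1,r_2\}\big)\subset(\bar X,\bar A)\subset\big(\PP(X),\PP(X)\setminus\PP(Z_k)\big)\times\big(\R_+,\R_+\setminus\{\rho\}\big).
\]
The fundamental class of $\PP(E_k)$ generates $H_{k-1}(\PP(X))=\mathbb{Z}_2$. It remains nonzero in $H_{k-1}(\PP(X),\PP(X)\setminus\PP(Z_k))$, because $\PP(X)\setminus\PP(Z_k)$ deformation retracts onto $\PP(E_{k-1})$, which has dimension $k-2$. By the K\"unneth formula the composite inclusion is nonzero on $H_k$. This contradicts $H_k(\bar X,\bar A)=0$.
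\end{proof}

It remains to produce pairs with property $(P_k)$. In the rest of this section we assume the hypotheses of Theorem \ref{th1}, and take $m$ so large that also
\begin{equation}\label{mlarge}
\gamma\,\tilde V(x)+\nabla V(x)\cdot x\ge0\qquad\text{for all }x\in\R^3.
\end{equation}
The following one-sided form of the Pohozaev identity (see \cite{DM}) does not need $(V_2)$.

\begin{lemma}\label{poho}
If $\kappa>0$, $\theta\ge0$ and $J'_{\kappa,\theta}(u)=0$, then
\[
\frac{3-\gamma}2\,\kappa\|u\|^2+\frac54\,\theta D(u)\le3\int G(u)\dx.
\]
\end{lemma}

\begin{proof}
By elliptic regularity $u,\phi_u\in W^{2,2}_{\rm loc}(\R^3)$. Let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\R^3)$, $0\le\chi\le1$ and $\chi=1$ near $0$. As $R\to\infty$, $|x||\nabla\chi_R|$ stays bounded and tends to $0$ pointwise. Integrating by parts, for $w=u$ and $w=\phi_u$ we get
\[
\int(-\Delta w)\,\chi_R\,x\cdot\nabla w\dx\to-\frac12|\nabla w|_2^2.
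\]
In particular $\int\chi_R\,u^2\,x\cdot\nabla\phi_u\dx\to-D(u)/2$, whence
\[
\int\phi_u\,u\,\chi_R\,x\cdot\nabla u\dx=-\frac12\int\chi_R\,(3\phi_u+x\cdot\nabla\phi_u)\,u^2\dx+o(1)\to-\frac54D(u).
\]
Multiplying $\kappa(-\Delta u+\tilde Vu)+\theta\phi_uu=g(u)$ by $-\chi_R\,x\cdot\nabla u$, and using that $\tilde Vu^2$ and $G(u)$ are integrable, we obtain
\[
\frac\kappa2|\nabla u|_2^2+\frac\kappa2\int\chi_R\,(3\tilde V+\nabla V\cdot x)\,u^2\dx+\frac54\,\theta D(u)=3\int G(u)\dx+o(1).
\]
Now insert \eqref{mlarge}, let $R\to\infty$ and use $3-\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $s_0=\gamma$ and $\alpha=\gamma/(2+\gamma)$, and define
\[
h(s)=s\quad\text{for }s\le\gamma,\qquad h(s)=(2+\gamma)(s/\gamma)^\alpha-2\quad\text{for }s\ge\gamma.
\]
Then $h$ is $C^1$, concave and increasing, and $s\,h'\le\alpha(2+h)$ with equality for $s\ge\gamma$. The condition $2+2\alpha<\mu$ is equivalent to $\gamma(4-\mu)<2(\mu-2)$. So $(h,T)$ is admissible for every $T\ge1$. Fix $\lambda\in\left]3,\mu\right[$ so close to $\mu$ that
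\[
c_0:=\frac{2(\lambda-2)-\gamma(4-\lambda)}4>0.
\]

Let $u$ be a critical point of $\hJ$ with $s=s(u)>\gamma$. In \eqref{kt} we have $2\kappa=(1-\alpha)(2+h(s))$ and $\theta s=\alpha(2+h(s))$. Hence $\theta s=\gamma\kappa$, that is,
\begin{equation}\label{frozen}
\theta D(u)=\gamma\kappa\,(T+\|u\|^2).
\end{equation}
Multiply the inequality of Lemma \ref{poho} by $\lambda/3$ and subtract the identity $\kappa\|u\|^2+\theta D(u)=\int g(u)u\dx$. Using \eqref{frozen} we find
\[
c_0\,\kappa\|u\|^2+\Big(\frac{5\lambda}{12}-1\Big)\gamma\kappa\,T+\int\left[g(u)u-\lambda G(u)\right]\dx\le0.
\]
Since $\kappa\ge1$, $\gamma\ge2$ and $\lambda>3$, Lemma \ref{absorb} with $\eps=c_0$ gives $T\le2M$, where $M$ does not depend on $T$. For $T>2M$ there is thus no such critical point, and $(P_k)$ holds for all $k$ in the form (i). Proposition \ref{crit} concludes the proof.
\end{proof}

\section{The case of a general potential}\label{sec3}

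From now on we assume only $(V_0)$ and $(f_3)$. We begin with some comments on the latter.
\begin{itemize}
\item Condition $(f_3)$ holds for $|t|^{p-1}t$ with $2<p<5$, and is preserved by adding lower powers $a|t|^{r-1}t$, $1\le r<p$, with $a$ of either sign. It also holds for $|t|t\log(1+|t|)$, which does not satisfy $(f_2')$.
\item Superquadratic growth cannot be dispensed with, by an argument of Ruiz \cite{Ruiz}. Testing $-\Delta\phi_u=u^2$ with $|u|$ gives $2|u|_3^3\le|\nabla u|_2^2+D(u)$. If $V\ge1$ and $f(t)=|t|^{p-1}t$ with $1<p\le2$, then $f(t)t\le t^2+|t|^3$. Hence $\langle J'(u),u\rangle\ge|u|_3^3$, and $0$ is the only solution.
\item Fix $q\in\left]1,2\right]$ smaller than the lower limit in $(f_3)$. For large $|t|$ the derivative of $f(t)t-(q+1)F(t)$ has the sign of $t$, so this function is bounded from below. As $F(t)\to+\infty$, \eqref{AR} holds for any $\mu\in\left]2,q+1\right[$. Clearly $(f_1)$ holds too, so Proposition \ref{crit} is available.
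\item The functionals $J_{\kappa,\theta}$ are of class $C^2$. Moreover $f'(t)t^2-q\,f(t)t\ge c\,f(t)t$ for some $c>0$ and large $|t|$. Therefore for every $K>0$ there is $C_K>0$ such that
\begin{equation}\label{gK}
g'(t)t^2-q\,g(t)t\ge K|t|^3-C_Kt^2\qquad\text{for all }t\in\R.
\end{equation}
\end{itemize}

Theorem \ref{th2} will follow from the next estimate, in which no bound on the energy is assumed.

\begin{theorem}\label{key}
Assume $(V_0)$ and $(f_3)$. For every integer $k\ge1$ and every $\delta>0$ there is $C_{k,\delta}$ with the following property. If $\kappa\in[1,2]$, $\theta\in[0,1]$ and $u$ is a critical point of $J_{\kappa,\theta}$ with Morse index at most $k$, then
\[
D(u)\le\delta\|u\|^2+C_{k,\delta}.
\]
\end{theorem}

Fix $k$, $\kappa$, $\theta$ and $u$ as in the statement. Until the end of the proof of Theorem \ref{key}, the constants $C$, $C_0$, $C_1$ are absolute. Let $\eps\in\left]0,1\right]$ and set $K=C_0(k+1)/\eps$, where $C_0$ will be fixed in Lemma \ref{local}. Let $\ell_0$ be an integer power of $2$ such that $C_K\ell_0^2\le1$.

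By a {\em cube} we mean a half-open dyadic cube $Q\subset\R^3$ of side $\ell\le\ell_0$. Its concentric dilate by the factor $a$ is denoted by $aQ$. We fix $\eta_Q\in C_c^\infty(\R^3)$ supported in $2Q$, with $0\le\eta_Q\le1$, $\eta_Q=1$ on $Q$ and $|\nabla\eta_Q|\le C/\ell$. We call $Q$ {\em heavy} if
\[
\ell^3\int_Q|u|^3\dx>\eps,
\]
and {\em light} otherwise. The left hand side is invariant under the scaling $t^2u(tx)$, which preserves the ratio of the Coulomb and Dirichlet energies. Finally, $Q$ is {\em unstable} if the quantity
\[
\Gamma(Q):=\int u^2\left[4|\nabla\eta_Q|^2+C_K\eta_Q^2\right]\dx+2(k+1)\,\Cou(u^2\eta_Q)-K\int|u|^3\eta_Q^2\dx-(q-1)\|u\eta_Q\|^2
\]
is negative.

\begin{lemma}\label{count}
There are no $k+1$ unstable cubes $Q_0,\dots,Q_k$ such that the sets $2Q_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R^3)$. Testing the equation with $u\eta^2$ gives
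\[
\kappa\|u\eta\|^2-\kappa\int u^2|\nabla\eta|^2\dx+\theta\int\phi_u\,u^2\eta^2\dx-\int g(u)u\,\eta^2\dx=0,
\]
while
\[
J''_{\kappa,\theta}(u)[u\eta,u\eta]=\kappa\|u\eta\|^2+\theta\int\phi_u\,u^2\eta^2\dx+2\theta\,\Cou(u^2\eta)-\int g'(u)u^2\eta^2\dx.
\]
Subtract $q$ times the first identity from the second. The term containing $\phi_u$ becomes non-positive. Using \eqref{gK}, $\kappa\ge1$, $q\kappa\le4$ and $\theta\le1$, we get
\[
J''_{\kappa,\theta}(u)[u\eta,u\eta]\le\int u^2\left[4|\nabla\eta|^2+C_K\eta^2\right]\dx+2\,\Cou(u^2\eta)-K\int|u|^3\eta^2\dx-(q-1)\|u\eta\|^2.
\]
Suppose that the cubes $Q_i$ exist, and take $\eta=\sum_ic_i\eta_{Q_i}$ with $c\in\R^{k+1}\setminus\{0\}$. The local terms split because the supports are disjoint. Since $\Cou$ is a non-negative quadratic form, $\Cou(u^2\eta)\le(k+1)\sum_ic_i^2\,\Cou(u^2\eta_{Q_i})$. Hence
\[
J''_{\kappa,\theta}(u)[u\eta,u\eta]\le\sum_ic_i^2\,\Gamma(Q_i)<0,
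\]
and the Morse index of $u$ is at least $k+1$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
If $C_0$ is large enough, the following holds. Let $Q$ be a cube of side $\ell$ with
\begin{equation}\label{doubling}
\ell^3\int_{3Q}|u|^3\dx\le12^3.
\end{equation}
Then
\begin{equation}\label{Gam}
\Gamma(Q)\le\frac{C_1}{\ell^2}\int_{3Q}u^2\dx-\frac K2\int_Q|u|^3\dx-(q-1)\|u\eta_Q\|^2.
\end{equation}
If in addition $Q$ is heavy, then it is unstable.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{doubling},
\[
\|u\|_{L^{3/2}(3Q)}\le3\ell\,\|u\|_{L^3(3Q)}\le36,\qquad\int_{3Q}u^2\dx\le3\ell\,\|u\|_{L^3(3Q)}^2\le\frac{432}\ell.
\]
Write $u^2\eta_Q=|u|^{1/2}\cdot|u|^{3/2}\eta_Q$. Then \eqref{HLS} and H\"older's inequality with $\frac56=\frac13+\frac12$ give
\[
\Cou(u^2\eta_Q)\le C\,\|u\|_{L^{3/2}(3Q)}\int|u|^3\eta_Q^2\dx\le C\int|u|^3\eta_Q^2\dx.
\]
As $K\ge C_0(k+1)$, for large $C_0$ the Coulomb term in $\Gamma(Q)$ is at most $\frac K2\int|u|^3\eta_Q^2\dx$. Since $C_K\le\ell^{-2}$, we obtain \eqref{Gam}, with $C_1$ independent of $C_0$. If $Q$ is heavy, then
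\[
\Gamma(Q)\le\ell^{-3}\Big(432\,C_1-\frac{K\eps}2\Big),
\]
which is negative when $C_0>864\,C_1$.
\end{proof}

\begin{lemma}\label{few}
For each dyadic $\ell\le\ell_0$ there are at most $125\,k$ heavy cubes and at most $125\,k$ unstable cubes of side $\ell$.
\end{lemma}

\begin{proof}
We claim that for every heavy cube $Q$ there is an unstable cube $Q_*$ with $2Q_*\subset5Q$. If $3Q$ contains a heavy cube $Q'$ whose side is half that of $Q$, replace $Q$ by $Q'$ and repeat. At each step $5Q'\subset5Q$, because the centres are at distance at most $5\ell/4$ in the maximum norm, $\ell$ being the side of $Q$. The side of any heavy cube satisfies $\ell^3|u|_3^3>\eps$, so the process stops at a heavy cube $Q_*$, of side $\ell_*$ say. The set $3Q_*$ is the union of $6^3$ cubes of side $\ell_*/2$, all of them light. Hence
\[
\ell_*^3\int_{3Q_*}|u|^3\dx\le6^3\cdot8\,\eps\le12^3,
\]
and $Q_*$ is unstable by Lemma \ref{local}. This proves the claim.

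The cubes of side $\ell$ can be divided into $5^3$ classes so that, within each class, the sets $5Q$ are pairwise disjoint. By the claim and Lemma \ref{count}, each class contains at most $k$ heavy cubes and at most $k$ unstable ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Omega_j$ be the union of the heavy cubes of side $\ell_j=2^{-j}\ell_0$. We estimate $u$ in $L^{12/5}$ on $\Omega_0$ and on its complement. By H\"older's inequality, a light cube $Q$ of side $\ell$ satisfies
\begin{equation}\label{light}
\|u\|_{L^{12/5}(Q)}\le\min\left\{\eps^{1/3}\ell^{-3/4},\ |u|_6\,\ell^{3/4}\right\},\qquad\int_Qu^2\dx\le\frac1\ell.
\end{equation}

The dyadic parent of a heavy cube is heavy, so $\Omega_j\subset\Omega_{j-1}$; moreover $\Omega_j$ is empty for large $j$. By Lemma \ref{few}, $\Omega_{j-1}\setminus\Omega_j$ is a union of at most $1000\,k$ light cubes of side $\ell_j$. Summing two geometric series and using Sobolev's inequality,
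\begin{equation}\label{inside}
\|u\|_{L^{12/5}(\Omega_0)}\le1000\,k\sum_{j\ge1}\min\left\{\eps^{1/3}\ell_j^{-3/4},\ |u|_6\,\ell_j^{3/4}\right\}\le C\,k\,\eps^{1/6}\|u\|^{1/2}.
\end{equation}

To treat the complement, let $\Lambda=54\,C_1/((q-1)\ell_0^2)$. Since $X\hookrightarrow L^2(\R^3)$ is compact, there is $R$ such that
\begin{equation}\label{far}
\Lambda\,|v|_2^2\le\|v\|^2\qquad\text{for all $v\in X$ vanishing on $\{|x|<R\}$.}
\end{equation}
Call a cube $Q$ of side $\ell_0$ {\em regular} if it is not unstable, $3Q$ does not meet $\Omega_0$, and $2Q$ does not meet $\{|x|<R\}$. By Lemma \ref{few}, the number of non-regular cubes of side $\ell_0$ is at most some $n_0$ which depends only on $k$, $\eps$, $f$ and $V$.

A regular cube satisfies \eqref{doubling} and $\Gamma(Q)\ge0$. So \eqref{Gam} gives
\[
(q-1)\|u\eta_Q\|^2\le\frac{C_1}{\ell_0^2}\int_{3Q}u^2\dx.
\]
The sets $3Q$ cover each point at most $27$ times, hence
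\[
S:=\sum_{Q\text{ regular}}\|u\eta_Q\|^2\le\frac\Lambda2\int_{\R^3\setminus\Omega_0}u^2\dx<\infty.
\]
The set $\R^3\setminus\Omega_0$ consists of the regular cubes and of at most $n_0$ other cubes, which are light. By \eqref{far} and \eqref{light},
\[
\int_{\R^3\setminus\Omega_0}u^2\dx\le\frac S\Lambda+\frac{n_0}{\ell_0}.
\]
The last two inequalities imply $S\le\Lambda n_0/\ell_0$. By the Sobolev embedding and \eqref{light},
\begin{equation}\label{outside}
\int_{\R^3\setminus\Omega_0}|u|^{12/5}\dx\le C\sum_{Q\text{ regular}}\|u\eta_Q\|^{12/5}+n_0\,\ell_0^{-9/5}\le C\Big(\frac{\Lambda n_0}{\ell_0}\Big)^{6/5}+n_0\,\ell_0^{-9/5}.
\end{equation}
Combining \eqref{HLS}, \eqref{inside} and \eqref{outside},
\[
D(u)\le C\,|u|_{12/5}^4\le C\,k^4\eps^{2/3}\|u\|^2+M,
\]
where $M$ depends only on $k$, $\eps$, $f$ and $V$. It remains to choose $\eps$ so that $C\,k^4\eps^{2/3}\le\delta$.
\end{proof}

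\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mu>2$ be as in \eqref{AR}, and choose $s_0\in\left]0,1\right]$ with $2+2s_0<\mu$. Let $h$ be a concave non-decreasing function of class $C^2$, with $h(s)=s$ on $[0,s_0]$ and $h$ constant on $[2s_0,+\infty[$. Then $0\le s\,h'(s)\le h(s)\le2s_0$. Hence \eqref{adm} holds with $\alpha=s_0$, and in \eqref{kt} we have $\kappa\in[1,2]$.

Given $k\ge1$, take $T\ge\max\{1,C_{k+2,s_0}/s_0\}$. We check that $(h,T)$ has property $(P_k)$ in the form (ii). Since $N(u)$ is a $C^2$ function of $\|u\|^2$ and $D(u)$, the functional $\hJ$ is of class $C^2$. With $\kappa$ and $\theta$ given by \eqref{kt}, the difference
\[
\hJ''(u)[v,v]-J''_{\kappa,\theta}(u)[v,v]
\]
is a quadratic form in the two numbers $(u,v)$ and $\langle D'(u),v\rangle$. The derivative of a compact map is compact, so the Hessian of $\hJ$ is a compact perturbation of $\kappa$ times the identity, and is therefore Fredholm.

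Let $u$ be a critical point of $\hJ$ with Morse index at most $k$. It is a critical point of $J_{\kappa,\theta}$, and the two second derivatives agree on a subspace of codimension at most $2$. Its Morse index for $J_{\kappa,\theta}$ is thus at most $k+2$. By Theorem \ref{key},
\[
D(u)\le s_0\|u\|^2+C_{k+2,s_0}\le s_0\,(T+\|u\|^2),
\]
that is, $s(u)\le s_0$. Both statements now follow from Proposition \ref{crit}.
\end{proof}

\section{Unbounded Palais-Smale sequences}\label{sec4}

Let $f(t)=|t|^{p-1}t$ with $2<p<3$, and write $J_W$ for the functional $J$ with potential $W$. We first build large solutions of prescribed energy, choosing the solution first and the potential afterwards.

\begin{lemma}\label{shell}
For all $c\in\R$ and $M>0$ there are $W\in L^2_{\rm loc}(\R^3)$ and $u\in H^2(\R^3)$ such that $Wu\in L^2(\R^3)$,
\[
-\Delta u+W\,u+\phi_u\,u=f(u),\qquad W\ge M,\qquad|u|_{p+1}>M,\qquad J_W(u)=c.
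\]
\end{lemma}

\begin{proof}
The function
\[
z(t)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)t}2\Big)^{-\frac2{p-1}}
\]
solves $z''=z-z^p$. Pick $t_1<0$ with $z(t_1)>1$, let $t_2=2(z(t_1)-1)/z'(t_1)>0$, and set
\[
\zeta(t)=\begin{cases}
1&\text{if }t\le0,\\
1+(z(t_1)-1)\,t^2/t_2^2&\text{if }0\le t\le t_2,\\
z(t-t_2+t_1)&\text{if }t\ge t_2.
\end{cases}
\]
Then $\zeta$ is positive, of class $C^{1,1}$, and decreases exponentially to $0$ for large $t$. Almost everywhere it satisfies $|\zeta'|+|\zeta''|\le C\zeta$ and $\zeta''\ge\zeta-\zeta^p$.

Since $p<3$, the number $a=2(p-1)/(p+1)$ is less than $1$. Fix $\tau\in\left]0,1/4\right[$ with $a(1+\tau)<1-\tau$, and let $w$ be the characteristic function of the shell $E=\{1-\tau\le|x|\le1+\tau\}$. By Newton's theorem, $4\pi\phi_w\le|E|/(1-\tau)$ on $\R^3$ and $4\pi\phi_w\ge|E|/(1+\tau)$ on $E$. So $\beta_*=a|E|/D(w)$ satisfies $\beta_*|\phi_w|_\infty<1$. Fix $0<\beta_1<\beta_*<\beta_2$ with $\beta_2|\phi_w|_\infty<1$.

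Let $w_n(x)=\zeta\big(n(\big||x|-1\big|-\tau)\big)$. Then $w_n\in H^2(\R^3)$ and $w_n\to w$ in $L^r(\R^3)$ for $1\le r<\infty$, so that $\phi_{w_n}\to\phi_w$ uniformly. In the formula $\Delta w_n=\partial_r^2w_n+2|x|^{-1}\partial_rw_n$, the last term is at least $-Cn\,w_n$ for $|x|\ge1/2$, and it is positive for $0<|x|<1/2$ when $n$ is large. Therefore, for some $\delta>0$, all large $n$ and all $\beta\in[\beta_1,\beta_2]$,
\[
U_{n,\beta}:=\frac{\Delta w_n}{n^2w_n}+w_n^{p-1}-\beta\,\phi_{w_n}\ge1-\frac Cn-\beta_2|\phi_{w_n}|_\infty\ge\delta.
\]
Moreover $U_{n,\beta}\le C(1+|x|^{-1})$. Define
\[
A=\Big(\frac{n^2}\beta\Big)^{\frac1{2(p-2)}},\qquad L=\frac{A^{(p-1)/2}}n,\qquad u(x)=A\,w_n(Lx),\qquad W(x)=A^{p-1}U_{n,\beta}(Lx).
\]
Then $W\in L^2_{\rm loc}(\R^3)$, $Wu\in L^2(\R^3)$ and $\phi_u(x)=\beta A^{p-1}\phi_{w_n}(Lx)$, so $u$ solves the equation. Testing it with $u$ gives
\[
4J_W(u)=a\,|u|_{p+1}^{p+1}-D(u)=n^3A^{(5-p)/2}\left(a\,|w_n|_{p+1}^{p+1}-\beta D(w_n)\right).
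\]
As $p>2$, $A\to\infty$ when $n\to\infty$, uniformly in $\beta\in[\beta_1,\beta_2]$. Thus both $\inf W\ge\delta A^{p-1}$ and $|u|_{p+1}^{p+1}=n^3A^{(5-p)/2}|w_n|_{p+1}^{p+1}$ tend to $+\infty$ uniformly in $\beta$. The bracket above tends to $(\beta_*-\beta)D(w)$, so $J_W(u)\to+\infty$ for $\beta=\beta_1$ and $J_W(u)\to-\infty$ for $\beta=\beta_2$. For large $n$, the intermediate value theorem provides $\beta$ with $J_W(u)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\{c_i\}_{i\ge1}$ be a sequence having every real number as a cluster point, and apply Lemma \ref{shell} with $c=c_i$ and $M=i$. With $\chi_R$ as in the proof of Lemma \ref{poho}, we have $\chi_Ru\to u$ in $H^2$ and $W\chi_Ru\to Wu$ in $L^2$. Take $v_i=\chi_Ru$ with $R$ large, and then let $V_i$ be a mollification of $W$ which is sufficiently close to $W$ in $L^2(\operatorname{supp}v_i)$. Since $v_i$ is bounded, we obtain a smooth $V_i\ge i$ such that
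\[
\left|-\Delta v_i+V_i\,v_i+\phi_{v_i}v_i-f(v_i)\right|_2\le\frac1i,\qquad|J_{V_i}(v_i)-c_i|\le\frac1i,\qquad|v_i|_{p+1}\ge i.
\]
Choose $\xi_i\in C_c^\infty(\R^3)$ with $0\le\xi_i\le1$ and $\xi_i=1$ on $\operatorname{supp}v_i$. After translating each triple $(v_i,V_i,\xi_i)$, we may assume that the supports of the $\xi_i$ are pairwise disjoint and that $\operatorname{supp}\xi_i\subset\{|x|\ge i\}$. The potential
\[
V=\sum_i\xi_i\,V_i+\Big(1-\sum_i\xi_i\Big)(1+|x|^2)
\]
is smooth, tends to $+\infty$ at infinity and equals $V_i$ on $\operatorname{supp}v_i$. Since $X$ embeds in $L^2(\R^3)$ and in $L^{p+1}(\R^3)$, we have $J'(v_i)\to0$, $J(v_i)-c_i\to0$ and $\|v_i\|\to\infty$. For any $c\in\R$, a subsequence along which $c_i\to c$ is the required Palais-Smale sequence.
\end{proof}

\end{document}
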